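# Sharp bounds for the global dimension of Morita rings beyond tight resolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green and Psaroudakis proved that a Morita ring with zero pairing and corners of global dimensions $a,b$ has global dimension at most $a+b+1$, provided both bimodules have tight resolutions. We measure the failure of tightness by two algebras, which can be taken to be zero exactly in their situation. Suppose these algebras are silting-discrete, with at most $t$ simple modules each. We prove that the global dimension is then infinite or at most $(t+1)(a+b+2)-1$, and that a single derived tensor power decides which. The bound is attained for all $a,b,t$, and when it holds for the zero pairing it holds for every pairing. The main tool is a Cayley–Hamilton theorem for exact functors on silting-discrete categories. We also prove a partial converse and a finite, left–right symmetric test for Gorensteinness.

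## 1. Introduction

Let $A,B$ be Artin algebras over a commutative artinian ring $k$, with duality $D$. Let ${}_BM_A$ and ${}_AN_B$ be finitely generated $k$-central bimodules. A *pairing* is a pair of bimodule maps $\phi\colon M\otimes_AN\to B$ and $\psi\colon N\otimes_BM\to A$ that makes

$$\Lambda_{\phi,\psi}=\begin{pmatrix}A&N\\ M&B\end{pmatrix}$$

associative. Write $\Lambda_0=\Lambda_{0,0}$. Modules are finitely generated left modules unless stated otherwise. **Throughout, $a=\operatorname{gldim}A$ and $b=\operatorname{gldim}B$ are finite.** Put

$$R=A\times B,\quad C=M\oplus N,\quad F=M\otimes^{\mathbf L}_A-,\quad G=N\otimes^{\mathbf L}_B-,\quad \Phi=C\otimes^{\mathbf L}_R-.$$

Thus $\Lambda_0=R\ltimes C$, and $\Phi$ acts on the two factors of $\mathsf D^b(R)=\mathsf D^b(A)\times\mathsf D^b(B)$ by $F$ and $G$.

### Previous results

The bimodule $N$ has a *tight resolution* if $M\otimes_AP=0$ for every term $P$ of the minimal projective resolution of ${}_AN$ [GP, Proposition 5.3]. Tightness for $M$ is defined symmetrically. Green and Psaroudakis [GP, Theorem 5.9] proved that if both have tight resolutions, then

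$$\operatorname{gldim}\Lambda_0\le a+b+1. \tag{1}$$

The most general result for the zero pairing is the formula of Palmér–Roos [PR] and Löfwall [L], in the derived form given by Minamoto–Yamaura [MY1]. It shows that $\operatorname{gldim}\Lambda_0<\infty$ if and only if $\Phi$ is nilpotent. With $d=\max(a,b)$, the condition $\Phi^s=0$ gives $\operatorname{gldim}\Lambda_0\le s(d+1)-1$ [MY1, Corollary 4.15 and its proof].

Under a Tor-vanishing hypothesis, Beligiannis obtains the bound $s-1+2d$ ([B, Corollary 7.6]; see [GP, §5.3]). Bounds under projectivity hypotheses appear in [GP, Theorem 5.14] and [CLMS, Theorem 4.3].

These more general bounds take a nilpotency index, or a similar exponent, as input. They do not say how large it can be, or how many powers must be computed to decide finiteness. We answer both questions under a hypothesis that includes tightness as its simplest case.

### New results

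**Definition.** An *$A$-bridge* is an algebra $E=eAe/I$, possibly zero, where

- $e\in A$ is an idempotent such that ${}_AN$ has a projective resolution with terms in $\operatorname{add}Ae$;
- $I$ is an ideal of $eAe$ with $MeI=0$.

*$B$-bridges* are defined symmetrically.

The algebra $A$ is always an $A$-bridge. The *minimal* bridge is obtained by choosing $e$ as small as possible and $I=\operatorname{ann}(Me)$. Its simple modules correspond to the indecomposable projectives $P$ that occur in the minimal resolution of $N$ and satisfy $M\otimes_AP\neq0$. In particular, **$N$ has a tight resolution if and only if $0$ is an $A$-bridge.**

Silting-discreteness is recalled in Section 2. It holds for the zero algebra, for semisimple algebras, and for all algebras with one simple module. Over an algebraically closed field it also holds for algebras derived equivalent to Dynkin path algebras and for representation-finite symmetric algebras [AI, A]. A silting-discrete algebra can be wild and can have infinite global dimension.

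**Theorem A.** *Suppose there is a silting-discrete $A$-bridge with at most $t$ simple modules. The following are equivalent:*

1. *$\operatorname{gldim}\Lambda_0<\infty$;*
2. *$\operatorname{gldim}\Lambda_{\phi,\psi}<\infty$ for every pairing;*
3. *$(FG)^{t+1}(B)=0$.*

*These conditions are automatic if $t=0$. When they hold, every pairing satisfies*

$$\operatorname{gldim}\Lambda_{\phi,\psi}\le (t+1)(a+b+2)+a. \tag{2}$$

*If, in addition, there is a silting-discrete $B$-bridge with at most $t$ simple modules, then*

$$\operatorname{gldim}\Lambda_{\phi,\psi}\le (t+1)(a+b+2)-1. \tag{3}$$

*Both bounds are attained for all $a,b,t\ge0$.*

*If $A$ itself is silting-discrete with $n$ simple modules, then for arbitrary $B,M,N$ with $\operatorname{gldim}\Lambda_0<\infty$,*

$$\operatorname{gldim}\Lambda_{\phi,\psi}\le n(a+b+2)+b. \tag{4}$$

Inequality (1) is the case $t=0$, $\phi=\psi=0$ of (3). No projectivity or Tor-vanishing is assumed. The passage from the zero pairing to other pairings is formal. The substance of Theorem A is the bound on the nilpotency index, which comes from the next result.

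**Theorem B.** *Let $E$ be silting-discrete with $t$ simple modules, and let $\Theta$ be an exact endofunctor of $\mathsf K^b(\operatorname{proj}E)$. Every object killed by a power of $\Theta$ is killed by $\Theta^t$.*

This does not follow from linear algebra in the Grothendieck group, because a nonzero complex can have class zero.

For $t\le1$ the silting-discreteness hypothesis in Theorem A is automatic. From $t=2$ on, it cannot be dropped.

**Theorem C.** *Let $k$ be an algebraically closed field.*

1. *With $A=B$ the Kronecker algebra, $\operatorname{gldim}\Lambda_0$ takes arbitrarily large finite values.*
2. *Suppose that, for some silting object $P\in\mathsf K^b(\operatorname{proj}A)$, the algebra $\operatorname{End}(P)^{\rm op}$ has infinitely many nonisomorphic $\theta$-stable modules of one dimension vector, for some integral weight $\theta$. Then there are fixed $B$ and $M$ such that $\operatorname{gldim}\Lambda_0$ takes arbitrarily large finite values as $N$ varies.*
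3. *Let $A$ be gentle, or derived equivalent to a path algebra. Then $A$ is silting-discrete if and only if, for each $B$, the finite values of $\operatorname{gldim}\Lambda_0$ are bounded independently of $M$ and $N$.*

Sufficient conditions for a Morita ring to be Gorenstein are given in [GP, Theorem 6.2] and [Ko]. The criteria in [MY1, MY2] involve an unspecified power of $\Phi$. Under our hypothesis, one explicit test on one side suffices.

**Theorem D.** *Suppose there is a silting-discrete $A$-bridge with at most $t$ simple modules. Let $K$ be the cone of the evaluation map $C\otimes_R^{\mathbf L}DC\to DR$. The following are equivalent:*

1. *$\Lambda_0$ has finite right self-injective dimension;*
2. *$\Lambda_0$ has finite left self-injective dimension;*
3. *$\Phi^{2t+3}K=0$.*

*When they hold, every $\Lambda_{\phi,\psi}$ is Gorenstein, of self-injective dimension at most $(t+2)(a+b+2)-1$.*

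## 2. A Cayley–Hamilton theorem for exact functors

Let $E$ be an Artin algebra with $t$ simple modules, and put $\mathcal T=\mathsf K^b(\operatorname{proj}E)$. An object $P$ is *silting* if $\operatorname{Hom}(P,P[m])=0$ for $m>0$ and $\operatorname{thick}P=\mathcal T$. Put

$$\mathcal T_P^{\le0}=\{X:\operatorname{Hom}(P,X[m])=0\text{ for all }m>0\}.$$

For silting objects, write $P\ge Q$ if $Q\in\mathcal T_P^{\le0}$. We identify silting objects with the same additive closure and use the following results of Aihara and Iyama [AI].

**(S1)** The relation $\ge$ is a partial order. Every basic silting object has $t$ indecomposable summands. (Theorem 2.11 and Corollary 2.28.)

**(S2)** Every object of $\mathcal T_P^{\le0}$ is an iterated extension of objects of $\operatorname{add}P[m]$ with $m\ge0$. Every nonzero object of $\mathcal T$ has a shift $X\in\mathcal T_P^{\le0}$ with $\operatorname{Hom}(P,X)\ne0$. Every $X\in\mathcal T_P^{\le0}$ lies in a triangle

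$$X_1\xrightarrow{g}Q_0\xrightarrow{f}X\to X_1[1],$$

where $f$ is a minimal right $\operatorname{add}P$-approximation, $g$ is radical, and $X_1\in\mathcal T_P^{\le0}$. (Propositions 2.4, 2.23 and 2.24.)

**(S3)** Let $P=P'\oplus\bar P$ be basic silting with $P'$ indecomposable. Complete a minimal right $\operatorname{add}\bar P$-approximation $Q\to P'$ to a triangle $P^*\to Q\to P'\to P^*[1]$. Then $P^*\oplus\bar P$ is silting and strictly greater than $P$. (Theorem 2.31 and Proposition 2.33.)

The algebra $E$ is *silting-discrete* if, for each $m\ge0$, only finitely many silting objects $P$ satisfy $E\ge P\ge E[m]$. Assume this for the rest of the section. The case $t=0$ is trivial, so let $t\geq1$.

For a covariant cohomological functor $H$ to abelian groups, write $H^m(X)=H(X[m])$. Call $H$ *bounded above* if, for each $X$, we have $H^m(X)=0$ for $m\gg0$. Its *height function* is

$$h(X)=\sup\{m:H^m(X)\ne0\}\in\mathbb Z\cup\{-\infty\}.$$

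The next proof chooses an extremal silting object and mutates it, a method familiar from [A, AM].

**Proposition 2.1.** *Let $H_1,\dots,H_r$ be bounded above cohomological functors on $\mathcal T$, with height functions $h_1,\dots,h_r$. Suppose $H_r$ is ordinary degree-zero cohomology. Then there is a subset $J\subseteq\{1,\dots,r\}$ with $|J|\le t$ such that*

$$\max_{1\le i\le r}h_i(X)=\max_{i\in J}h_i(X)\qquad\text{for all }X\in\mathcal T.$$

*Proof.* Put $h=\max_i h_i$, and let $\mathcal S$ be the set of silting objects $P$ with $h(P)\le0$. It contains $E[m]$ for some $m\geq0$. Every $P\in\mathcal S$ satisfies $E\ge P$, because $h_r(P)\le0$. By silting-discreteness, only finitely many elements of $\mathcal S$ lie above $E[m]$. Hence $\mathcal S$ has a maximal element $P=P_1\oplus\dots\oplus P_t$, with each $P_p$ indecomposable. By (S2),

$$h(X)\le0\qquad\text{for all }X\in\mathcal T_P^{\le0}. \tag{5}$$

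Fix $p$, write $P=P_p\oplus\bar P$, and take the triangle $P_p^*\to Q\to P_p\to P_p^*[1]$ of (S3). By maximality there is an index $i(p)$ with $h_{i(p)}(P_p^*)>0$. Put $H=H_{i(p)}$. The long exact sequence gives $H^m(P_p^*)=0$ for $m\ge2$. Therefore

$$0\ne H^1(P_p^*)\cong H(P_p)/W,\qquad W=\operatorname{im}\bigl(H(Q)\to H(P_p)\bigr).$$

Since $Q\to P_p$ is an approximation, $W$ is the sum of the images of $H(g)$ over all maps $g$ from $\operatorname{add}\bar P$ to $P_p$. In particular, $W$ is an $\operatorname{End}(P_p)$-submodule. We claim that

$$H_{i(p)}(g)\text{ is not surjective if }g\colon Q'\to P_p\text{ is radical and }Q'\in\operatorname{add}P. \tag{6}$$

Indeed, the image of $H(g)$ lies in $W+\mathfrak mH(P_p)$, where $\mathfrak m=\operatorname{rad}\operatorname{End}(P_p)$. If this sum were $H(P_p)$, nilpotence of $\mathfrak m$ would give $W=H(P_p)$, a contradiction.

Set $J=\{i(1),\dots,i(t)\}$. Let $X\ne0$. After shifting, assume $X\in\mathcal T_P^{\le0}$ and $\operatorname{Hom}(P,X)\ne0$. Applying (S2) twice gives triangles

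$$X_1\to Q_0\to X\to X_1[1],\qquad X_2\to Q_1\to X_1\to X_2[1].$$

Here $Q_0\ne0$, and the composite $\partial\colon Q_1\to Q_0$ is radical. By (5), $H_i^1(X_2)=0$ for every $i$. Hence

$$H_i(Q_1)\xrightarrow{H_i(\partial)}H_i(Q_0)\to H_i(X)$$

is exact. Choose a split epimorphism $\pi\colon Q_0\to P_p$ for some $p$. If $H_{i(p)}(X)=0$, then $H_{i(p)}(\pi\partial)$ is surjective, contrary to (6). So $H_{i(p)}(X)\ne0$, and (5) gives $h_{i(p)}(X)=0=h(X)$. ∎

**Corollary 2.2.** *Let $Y_1,\dots,Y_r\in\mathcal T$, and let $H_1,\dots,H_r$ be bounded above cohomological functors. Suppose $H_i^*(Y_i)\ne0$ for all $i$, and $H_i^*(Y_j)=0$ for $i<j$. Then $r\le t$.*

*Proof.* The only condition on $H_r$ is $H_r^*(Y_r)\ne0$, so we may replace $H_r$ by ordinary cohomology. Shifting a functor adds an arbitrary integer to its height function. Shift $H_{r-1},\dots,H_1$, in this order, to arrange that $h_j(Y_j)>h_i(Y_j)$ whenever $i>j$. For $i<j$ we have $h_i(Y_j)=-\infty$.

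Thus $j$ is the only index at which $\max_ih_i(Y_j)$ is attained. The set $J$ of Proposition 2.1 must therefore contain every $j$. ∎

**Theorem 2.3.** *Let $\Theta$ be an exact endofunctor of $\mathcal T$, let $H$ be a bounded above cohomological functor, and let $Y\in\mathcal T$. If $H^*(\Theta^jY)=0$ for $j\gg0$, then this holds for all $j\ge t$.*

*Proof.* We may assume there is a largest $j\geq 0$ with $H^*(\Theta^jY)\ne0$. Call it $r-1$. Put $Y_j=\Theta^{j-1}Y$ and $H_i=H\Theta^{r-i}$ for $1\le i,j\le r$. Then $H_i^*(Y_j)=H^*(\Theta^{r-1+j-i}Y)$, and Corollary 2.2 gives $r\le t$. ∎

Taking $H$ to be ordinary cohomology proves Theorem B.

## 3. The upper bounds

### Factoring through a bridge

**Proposition 3.1.** *Let $E$ be an $A$-bridge. Then $FG\cong VU$ for exact functors*

$$\mathsf D^b(B)\xrightarrow{U}\mathsf K^b(\operatorname{proj}E)\xrightarrow{V}\mathsf D^b(B).$$

*Suppose moreover that $E$ is silting-discrete with at most $t$ simple modules. Let $H$ be a bounded above cohomological functor on $\mathsf D^b(B)$. If $H^*((FG)^jX)=0$ for $j\gg0$, then this holds for all $j\ge t+1$.*

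*Proof.* Write $E=eAe/I$. We have $\mathsf D^b(B)=\operatorname{thick}B$ and $G(B)=N\in\operatorname{thick}(Ae)$. So $G$ takes values in

$$\operatorname{thick}(Ae)\simeq\mathsf K^b(\operatorname{add}Ae)\simeq\mathsf K^b(\operatorname{proj}eAe).$$

Define $U=E\otimes^{\mathbf L}_{eAe}eG(-)$ and $V=Me\otimes_E-$. For $P\in\operatorname{add}Ae$ there are natural isomorphisms

$$M\otimes_AP\cong Me\otimes_{eAe}eP\cong Me\otimes_E(E\otimes_{eAe}eP).$$

Hence $FG\cong VU$. Since $(FG)^{j+1}\cong V(UV)^jU$, the last assertion is Theorem 2.3 applied to the endofunctor $UV$, the functor $HV$ and the object $UX$. ∎

### Projective dimensions

For a bounded complex $X$ over an Artin algebra, put

$$\operatorname{pd}X=\sup\{m:\operatorname{Hom}(X,S[m])\ne0\text{ for some simple module }S\}.$$

Then $\operatorname{pd}X\le m$ if and only if $X$ is isomorphic to a bounded complex of projectives vanishing in degrees below $-m$. Filtering such a complex by its terms gives

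$$\operatorname{pd}FX\le\operatorname{pd}X+b,\qquad \operatorname{pd}GY\le\operatorname{pd}Y+a. \tag{7}$$

Let $1_A,1_B$ be the diagonal idempotents of $\Lambda=\Lambda_{\phi,\psi}$. Call $Z\in\mathsf D^b(\Lambda)$ *one-sided* if $1_AZ$ or $1_BZ$ is acyclic. Part (2) of the next lemma is due to Minamoto and Yamaura [MY1]. We include a short proof.

**Lemma 3.2.**

1. *Let $Z\in\mathsf D^b(\Lambda)$ be one-sided, with restriction $X\in\mathsf D^b(R)$. If $\Phi^jX=0$ for $j\gg0$, then*
$$\operatorname{pd}_\Lambda Z\le\sup_{j\ge0}\,(j+\operatorname{pd}_R\Phi^jX).$$
2. *Regard $X\in\mathsf D^b(R)$ as a complex over $\Lambda_0$ through $\Lambda_0\to R$. Then $\operatorname{pd}_{\Lambda_0}X$ equals this supremum. It is finite if and only if $\Phi^jX=0$ for $j\gg0$.*

*Proof.* (1) Say $1_BZ$ is acyclic. The source of the counit $\Lambda1_A\otimes_A^{\mathbf L}X\to Z$ has projective dimension at most $\operatorname{pd}_AX$. The cone $Z'$ satisfies $1_AZ'\cong0$ and $1_BZ'\cong FX[1]$. So $Z'$ is one-sided with restriction $\Phi X[1]$, and

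$$\operatorname{pd}_\Lambda Z\le\max(\operatorname{pd}_RX,\operatorname{pd}_\Lambda Z').$$

Iterate, exchanging the roles of $A$ and $B$ at each step, until the cone is zero.

(2) Represent $X$ by a bounded complex of projective $R$-modules. There is an exact sequence of $\Lambda_0$-complexes

$$0\to C\otimes_RX\to\Lambda_0\otimes_RX\to X\to0,$$

and $C$ acts as zero on the outer terms. Applying $\mathsf q=R\otimes^{\mathbf L}_{\Lambda_0}-$ gives a triangle

$$X\to\mathsf qX\to\mathsf q(\Phi X)[1]\to X[1].$$

The first map is split by the canonical map $\mathsf qX\to X$. By induction, each $\Phi^jX[j]$ is a direct summand of $\mathsf qX$. Hence $\operatorname{pd}_{\Lambda_0}X\ge j+\operatorname{pd}_R\Phi^jX$.

If the cohomology of $X$ vanishes above degree $m$, the same holds for $\Phi^jX$. Thus $\operatorname{pd}_R\Phi^jX\ge-m$ whenever $\Phi^jX\ne0$. Consequently both sides of the asserted equality are infinite unless $\Phi^jX=0$ for $j\gg0$. In that case, apply (1) to the two components of $X$. ∎

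The simple $\Lambda_0$-modules are the simple $R$-modules, and $R$ generates $\mathsf D^b(R)$. So Lemma 3.2(2) gives

$$\Phi\text{ nilpotent and }\Phi^r\ne0\quad\Longrightarrow\quad r\le\operatorname{gldim}\Lambda_0<\infty. \tag{8}$$

### Proof of Theorem A, except for sharpness

Condition 2 implies condition 1 trivially. If condition 1 holds, Lemma 3.2(2) gives $(FG)^jB=0$ for $j\gg0$, and Proposition 3.1 gives condition 3. If $t=0$, then $FG$ factors through the zero category, so condition 3 is automatic.

Assume condition 3. Then $(FG)^{t+1}=0$, because $B$ generates $\mathsf D^b(B)$. Thus $\Phi^{2t+2}$ vanishes on $\mathsf D^b(B)$, and $\Phi^{2t+3}$ vanishes on $\mathsf D^b(A)$.

In particular, $C^{\otimes_R(2t+3)}=H^0(\Phi^{2t+3}R)=0$. For any pairing, $C$ therefore generates a nilpotent ideal of $\Lambda=\Lambda_{\phi,\psi}$. Every simple $\Lambda$-module $S$ is thus killed by $C$, and is a simple $A$-module or a simple $B$-module. Apply Lemma 3.2(1) and (7).

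If $S$ is a $B$-module, only $j\le2t+1$ contributes, and

$$\operatorname{pd}_\Lambda S\le(2t+1)+b+(t+1)a+tb=(t+1)(a+b+2)-1.$$

If $S$ is an $A$-module, only $j\le2t+2$ contributes, and

$$\operatorname{pd}_\Lambda S\le(2t+2)+a+(t+1)(a+b)=(t+1)(a+b+2)+a.$$

This proves inequality (2), and hence condition 2. If there is also a $B$-bridge as in the statement, then $(GF)^{t+1}=0$ by symmetry. The first estimate then applies to all simple modules, which proves (3).

Finally, let $A$ be silting-discrete with $n$ simple modules, and let $\operatorname{gldim}\Lambda_0<\infty$. Then $GF$ is a nilpotent endofunctor of $\mathsf D^b(A)\simeq\mathsf K^b(\operatorname{proj}A)$. Theorem B gives $(GF)^n=0$. The two estimates above, with $A,B$ exchanged and $t+1$ replaced by $n$, prove (4). ∎

Under Tor-vanishing, no hypothesis on the bridge is needed. This covers the case where ${}_BM$ and ${}_AN$ are projective, as in [GP, Theorem 5.14].

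**Proposition 3.3.** *Suppose every $\Phi^jR$ has cohomology only in degree zero. Let $t$ be the number of simple modules of any $A$-bridge. Then conditions 1–3 of Theorem A are equivalent, and they imply*

$$\operatorname{gldim}\Lambda_{\phi,\psi}\le2\max(a,b)+2t+2.$$

*Proof.* Silting-discreteness was used only to deduce condition 3 from nilpotence of $FG$. If $FG\cong VU$ is nilpotent, then $UV$ acts nilpotently on $K_0(\operatorname{proj}E)\cong\mathbb Z^t$, so its $t$-th power acts as zero. Hence the module $(FG)^{t+1}B$ has class zero in $K_0(\operatorname{mod}B)$, and it vanishes.

For a simple $R$-module $S$ we have $\operatorname{pd}\Phi^jS\le\operatorname{pd}S+\operatorname{pd}\Phi^jR\le2\max(a,b)$. Lemma 3.2(1) now gives the bound. ∎

## 4. Sharpness

Let $k$ be a field. Let $L_m$ be the path algebra of $0\to1\to\dots\to m$ modulo all paths of length two. Write $f_i$ for its vertex idempotents and $\alpha_i\in f_iL_mf_{i-1}$ for its arrows. The simple module $S_0$ has the minimal resolution

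$$0\to L_mf_m\to\dots\to L_mf_1\to L_mf_0\to S_0\to0, \tag{9}$$

whose differentials are right multiplication by the arrows. In particular, $\operatorname{gldim}L_m=m$.

**The bounds (2) and (3).** Divide the vertices of such an algebra into consecutive blocks, alternately of type $A$, with $a+1$ vertices, and of type $B$, with $b+1$ vertices. This makes the algebra a Morita ring with zero pairing. Its corners are products of copies of $L_a$ and $L_b$ respectively, so they have global dimensions $a$ and $b$.

The module ${}_AN$ is the sum of the simples at the first vertices of those $A$-blocks that have a predecessor. Its minimal resolution involves exactly the vertices of these blocks. The module $M_A$ is the sum of the simples at the last vertices of those $A$-blocks that have a successor. So the minimal $A$-bridge is a product of copies of $k$, one for each $A$-block that is neither the first nor the last block. The same holds for $B$.

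- With $2t+2$ blocks, both minimal bridges are $k^t$, and the global dimension is $(t+1)(a+b+2)-1$.
- With $2t+3$ blocks, beginning and ending with type $A$, the minimal $A$-bridge is $k^t$, and the global dimension is $(t+1)(a+b+2)+a$.

This completes the proof of Theorem A.

**The bound (4).** For every $A$ over a field and every $b$, this bound is optimal up to the term $na$. To see this, let $T_1,\dots,T_n$ be the simple $A$-modules, with corresponding primitive idempotents $e_1,\dots,e_n$. Let $B$ be the product of $n+1$ copies of $L_b$, indexed by $0,\dots,n$. In copy $i$, let $U_i$ be the left simple at the first vertex and $V_i$ the right simple at the last vertex. Put

$$N=\bigoplus_{i=1}^nT_i\otimes_kV_{i-1},\qquad M=\bigoplus_{i=1}^nU_i\otimes_ke_iA.$$

Then $FG$ sends complexes over copy $i-1$ to complexes over copy $i$, and kills copy $n$. So $\Phi$ is nilpotent. By (9), $GU_{i-1}\cong T_i[b]$, and $FT_i$ is a nonzero sum of copies of $U_i$. Thus $\Phi^{2n}U_0$ is a nonzero sum of copies of $U_n[nb]$. Lemma 3.2(2) gives

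$$n(b+2)+b\le\operatorname{gldim}\Lambda_0<\infty.$$

## 5. Proof of Theorem C

### Part 1

For $\lambda\in k$, let $Z_\lambda$ be the Kronecker module of dimension vector $(1,1)$ whose arrows act by $1$ and $\lambda$. The complex

$$DZ_\mu\otimes^{\mathbf L}_AZ_\lambda\cong D\,\mathbf R\!\operatorname{Hom}_A(Z_\lambda,Z_\mu)$$

is nonzero exactly when $\lambda=\mu$. Choose distinct $\lambda_0,\dots,\lambda_r$, and put

$$M=N=\bigoplus_{i=1}^rZ_{\lambda_{i-1}}\otimes_kDZ_{\lambda_i}.$$

The functor $F=G$ sends every object to a sum of shifts of $Z_{\lambda_0},\dots,Z_{\lambda_{r-1}}$. It kills $Z_{\lambda_0}$, and for $i\ge1$ it sends $Z_{\lambda_i}$ to a nonzero sum of shifts of $Z_{\lambda_{i-1}}$. Hence $\Phi^{r+1}=0\ne\Phi^r$, and (8) applies.

### Part 2

Put $\Gamma=\operatorname{End}(P)^{\rm op}$, regard $\theta$ as an element of $K_0(\operatorname{proj}\Gamma)$, and let $\mathbf d$ be the given dimension vector. We use three known results.

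- The functor $\operatorname{Hom}(P,-)$ identifies $\operatorname{add}P$ with $\operatorname{proj}\Gamma$. It also identifies
$$\mathcal H=\{Z\in\mathsf D^b(A):\operatorname{Hom}(P,Z[m])=0\text{ for }m\ne0\}$$
with $\operatorname{mod}\Gamma$ [KY].
- The $\theta$-semistable locus in the affine variety of $\Gamma$-modules of dimension vector $\mathbf d$ has a projective good quotient. Nonisomorphic stable modules give distinct points of this quotient [Ki].
- A module $Z$ is $\theta$-semistable if and only if $\operatorname{Hom}(\sigma,Z)$ is bijective for some map of projectives $\sigma\colon Q_1\to Q_0$ with $[Q_0]-[Q_1]=\ell\theta$ and $\ell\ge1$. This is [AsI, Theorem 1.5], obtained independently by Fei. Call a map of projectives with such a class a *$\theta$-map*.

**Step 1: a triangular system.** For every $\theta$-map $\sigma$, there is a semistable module $Z$ of dimension vector $\mathbf d$ such that $\operatorname{Hom}(\sigma,Z)$ is not bijective. Otherwise the semistable locus would equal the nonvanishing locus of the regular function $\det\operatorname{Hom}(\sigma,-)$. That locus is affine, so its good quotient would be both affine and projective, hence finite. This contradicts the hypothesis.

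Start with a nonzero semistable module $Z_0$. For $j\geq1$, choose a $\theta$-map $\sigma_j$ such that $\operatorname{Hom}(\sigma_j,Z_0\oplus\dots\oplus Z_{j-1})$ is bijective. Then choose a semistable $Z_j$ such that $\operatorname{Hom}(\sigma_j,Z_j)$ is not bijective.

Regard $Z_j$ as an object of $\mathcal H$ and $\sigma_j$ as a map in $\operatorname{add}P$. Let $Y_j$ be the cone of $\sigma_j$. Then

$$\mathbf R\!\operatorname{Hom}_A(Y_j,Z_i)=0\quad(i<j),\qquad \mathbf R\!\operatorname{Hom}_A(Y_j,Z_j)\ne0. \tag{10}$$

**Step 2: nilpotent complexes of bimodules.** Put

$$W_r=\bigoplus_{j=1}^rZ_{j-1}\otimes_k\mathbf R\!\operatorname{Hom}_A(Y_j,A),\qquad \Theta_r=W_r\otimes^{\mathbf L}_A-.$$

Every value of $\Theta_r$ is a sum of shifts of $Z_0,\dots,Z_{r-1}$. By (10), $\Theta_rZ_0=0$. For $1\le i\le r$, the object $\Theta_rZ_i$ is a sum of shifts of $Z_0,\dots,Z_{i-1}$ in which $Z_{i-1}$ occurs. Hence $\Theta_r^{r+1}=0\ne\Theta_r^r$.

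Since $A\in\operatorname{thick}P$, all objects of $\mathcal H$ have cohomology in one fixed interval. The same is true of the complexes $\mathbf R\!\operatorname{Hom}_A(Y_j,A)$, because each $Y_j$ is the cone of a map in $\operatorname{add}P$. After shifting and truncating, we may therefore represent $W_r$ by a complex

$$W^{-m}\to\dots\to W^0$$

of finite-dimensional bimodules, with $m$ independent of $r$.

**Step 3: realization.** We use the standard description of complexes as modules over $L_m$. Set

$$B=A\otimes_kL_m,\qquad M=A\otimes_kS_0,\qquad N=\bigoplus_{i=0}^mW^{-i}.$$

The right action of $L_m$ on $N$ is given by $Nf_i=W^{-i}$, with $\alpha_i$ acting as the differential. It commutes with both actions of $A$, so $N$ is an $A$-$B$-bimodule.

We have $\operatorname{gldim}B=a+m$, and $B$ and $M$ do not depend on $r$. Tensoring (9) with $A$ over $k$ gives a resolution of $M$ by bimodules that are projective over $B$. This resolution shows that $N\otimes^{\mathbf L}_BM\cong W_r$.

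Thus $GF\cong\Theta_r$, and (8) gives $2r\le\operatorname{gldim}\Lambda_0<\infty$.

### Part 3

If $A$ is silting-discrete, the bound is (4). Suppose it is not. It suffices to verify the hypothesis of part 2.

If $A$ is derived equivalent to $kQ$, then $kQ$ is representation-infinite. It therefore has an infinite family of stable modules of one dimension vector [P, Example 5.3]. Take $P$ to be a tilting complex with $\operatorname{End}(P)^{\rm op}\cong kQ$.

In general, an algebra that is not silting-discrete has a basic silting object $P$ with $\tau$-tilting infinite endomorphism algebra ([AM, Theorem 2.4] and [IJY]). If $A$ is gentle, then $\operatorname{End}(P)$ is gentle, because $\operatorname{Hom}(P,P[1])=0$ [SZ]. A $\tau$-tilting infinite gentle algebra has an infinite family of $\theta$-stable band modules of one dimension vector ([STV]; see [P, Example 5.5]). ∎

**Remark.** We do not prove part 3 for arbitrary $A$. The argument gives it for all $A$ of finite global dimension if the stable second Brauer–Thrall conjecture [P, Conjecture 5.2] holds. Mousavand and Paquette [MP] show that this conjecture follows from Demonet's lattice point conjecture.

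## 6. Proof of Theorem D

Let $\Psi=\mathbf R\!\operatorname{Hom}_R(C,-)$ be the right adjoint of $\Phi$ on $\mathsf D^b(R)$, with unit $\eta$ and counit $\varepsilon$. Since $\Psi(DR)\cong DC$, we have $K=\operatorname{cone}(\varepsilon_{DR})$. Put $Q=\operatorname{cone}(\eta_R)$ and $s=2t+3$.

**Step 1: the kernels stabilize.** We claim that

$$\ker\Phi^j\subseteq\ker\Phi^s,\qquad\ker\Psi^j\subseteq\ker\Psi^s\qquad\text{for all }j. \tag{11}$$

Let each of $X,Z$ lie in $\mathsf D^b(A)$ or in $\mathsf D^b(B)$. For one parity of $j$, the graded group $\operatorname{Hom}^*(\Phi^jX,Z)$ vanishes. For the other parity and $j\ge2$, it has the form

$$\operatorname{Hom}^*((FG)^iX',Z'),\qquad 2i\le j\le2i+2,$$

where $X'\in\{X,\Phi X\}$ and $Z'\in\{Z,\Psi Z\}$ are fixed objects of $\mathsf D^b(B)$.

Apply Proposition 3.1 with $H=D\operatorname{Hom}(-,Z')$. It shows that if $\operatorname{Hom}^*(\Phi^jX,Z)=0$ for $j\gg0$, then this holds for all $j\ge s$. By additivity, the same is true for all $X,Z\in\mathsf D^b(R)$. Taking $Z=DR$ gives the first inclusion in (11), and taking $X=R$ gives the second.

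**Step 2: the one-sided criteria.** For the zero pairing these criteria are due to [MY1]. Write $K=K_A\oplus K_B$, where

$$K_A=\operatorname{cone}(N\otimes_B^{\mathbf L}DN\to DA).$$

For $\Lambda=\Lambda_{\phi,\psi}$, the injective module $D(1_A\Lambda)$ has components $DA$ and $DN$. The counit

$$\Lambda1_B\otimes^{\mathbf L}_BDN\to D(1_A\Lambda) \tag{12}$$

has source of projective dimension at most $b$. Its cone is one-sided with restriction $K_A$, whatever the pairing.

If the pairing is zero, compute (12) using a projective resolution of $DN$. The $A$-components of the source and target are then $\Lambda_0$-subcomplexes killed by $C$, and (12) induces a quasi-isomorphism on the quotients. So the cone is $K_A$, regarded as a complex through $\Lambda_0\to R$.

The same statements hold for $D(1_B\Lambda)$ and $K_B$. By Lemma 3.2, condition 1 is equivalent to $\Phi^jK=0$ for $j\gg0$. By (11), this is equivalent to condition 3.

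Assume condition 3. By (7), $\operatorname{pd}K\le a+b+1$. Lemma 3.2(1) and (7) then give, for every pairing,

$$\operatorname{id}\Lambda_\Lambda=\operatorname{pd}{}_\Lambda D\Lambda\le a+b+1+(t+1)(a+b+2)=(t+2)(a+b+2)-1. \tag{13}$$

Now apply (12) and Lemma 3.2 to the opposite algebras; neither uses a bridge. The duality $D$ turns $-\otimes^{\mathbf L}_RC$ into $\Psi$, and turns the evaluation map $DC\otimes^{\mathbf L}_RC\to DR$ into $\eta_R$. So condition 2 is equivalent to $\Psi^jQ=0$ for $j\gg0$, and it implies $\operatorname{id}{}_\Lambda\Lambda<\infty$ for every pairing.

**Step 3: symmetry.** Suppose $\Phi^jK=0$. Since $DR$ generates $\mathsf D^b(R)$ as a thick subcategory, the natural transformation

$$\Phi^j\varepsilon\colon\Phi^{j+1}\Psi\to\Phi^j$$

is an isomorphism. Hence $\Psi$ preserves $\mathcal K=\bigcup_i\ker\Phi^i$, which equals $\ker\Phi^s$ by (11). For $X\in\mathcal K$ we obtain

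$$\operatorname{End}(\Psi^sX)\cong\operatorname{Hom}(\Phi^s\Psi^sX,X)=0.$$

So $\Psi^s$ kills $\mathcal K$. The identity $\varepsilon\Phi\circ\Phi\eta=\mathrm{id}$ shows that $\Phi^{j+1}\eta$ is an isomorphism. Thus $Q\in\mathcal K$, and $\Psi^sQ=0$.

Conversely, suppose $\Psi^jQ=0$. Then $\Psi^j\eta$ is an isomorphism, since $R$ generates $\mathsf D^b(R)$. The same argument in the opposite category, using the second inclusion in (11), gives $\Phi^sK=0$.

Conditions 1–3 are therefore equivalent. When they hold, both self-injective dimensions of every $\Lambda_{\phi,\psi}$ are finite. It is well known that they then coincide, so (13) bounds both. ∎
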